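\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Kuramoto oscillators with arbitrary inertia]{On the sharp synchronization threshold for Kuramoto oscillators with arbitrary inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an energy criterion for the synchronization of nonidentical Kuramoto oscillators. It allows any inertia, is uniform in the number $N$ of oscillators, and is optimal up to an absolute constant for all values of the parameters. We also disprove the conjecture that the pathwise critical coupling strength is bounded, almost everywhere, by a universal multiple of the frequency diameter, and we show that such a bound does hold outside a set of initial phases of probability $O(N^{-p})$. Further results are an almost everywhere synchronization theorem and the unconditional synchronization of three oscillators with arbitrary inertia.
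\end{abstract}

\maketitle

\section{Introduction}

Fireflies, pacemaker cells and the generators of a power grid can settle on a common rhythm although their individual rhythms differ. The standard description of this effect is the Kuramoto model \cite{Ku}. With the inertial term considered by Ermentrout \cite{Er}, it reads
\begin{equation}\label{K}
m\ddot\theta_i+\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i),\qquad t>0,\quad i=1,\dots,N .
\end{equation}
Here $N\ge2$, $K>0$ is the coupling strength, $\omega_i$ are the natural frequencies, and $m\ge0$ is the inertia. When $m=0$, no initial velocity is prescribed and conditions on it are to be ignored.

We write $\Theta=(\theta_1,\dots,\theta_N)$, $\Omega=(\omega_1,\dots,\omega_N)$ and $D(X)=\max_{i,j}(x_i-x_j)$. The means of $\Theta$ and $\Omega$ are $\bar\theta$ and $\omega$. Throughout, $\Delta$ is a positive number with $D(\Omega)\le\Delta$. We set
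\[
Z=Re^{\ii\phi}=\frac1N\sum_je^{\ii\theta_j},\qquad
V=\frac1N\sum_j(\dot\theta_j-\dot{\bar\theta})^2,\qquad
E=R^2-\frac mKV ,
\]
where $R=|Z|$ is the order parameter.

\begin{definition}
A solution of \eqref{K} \emph{synchronizes} if $\sup_{t\ge0}D(\Theta(t))<\infty$ and $\dot\theta_i(t)\to\omega$ for all $i$.
\end{definition}

\begin{remark}
The second condition is complete frequency synchronization, and it is violated in all our counterexamples. By the {\L}ojasiewicz inequality, the two conditions together amount to the asymptotic phase-locking of \cite{HR,CDHR}.
\end{remark}

Hsia, Jung and Kwon \cite{HJK} proved synchronization when a majority of the oscillators starts in a short enough arc with controlled velocities, and both $D(\Omega)/K$ and $mK$ are small. For $m=0$, Ha and Ryoo \cite{HR} showed that $K>1.6D(\Omega)/R(0)^2$ suffices. The closest result for $m>0$ is due to Cho, Dong, Ha and Ryoo \cite[Theorem 1.1]{CDHR}; see also \cite{CDHR2}. They require $D(\Omega)/K$, $D(\dot\Theta(0))/K$ and $mK$ to be at most explicit multiples of $R(0)^2$. Like the theorem of \cite{HJK}, this bounds $K$ from above as well as from below.

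Our main result removes the restriction on $mK$ and gives the exact order of the threshold. Let
\[
\delta=\max\Big\{\Big(\frac\Delta K\Big)^{2/3},\ \Big(\frac{m\Delta^6}{K^5}\Big)^{1/8},\ \frac{m\Delta^2}K\Big\}.
\]

\begin{theorem}\label{T1}
There is an absolute constant $C_0$ such that every solution of \eqref{K} with $E(0)\ge\rho^2$ for some $\rho\ge C_0\delta$ synchronizes. Moreover, $R(t)\ge\rho/2$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $c_0>0$ with the following property. For all $m\ge0$ and $K,\Delta>0$ there exist $N$, frequencies with $D(\Omega)\le\Delta$, and a solution with $E(0)\ge c_0\min\{1,\delta^2\}$ that does not synchronize.
\end{theorem}

In terms of the coupling strength, the threshold for $E(0)=\rho^2$ is therefore of the order
\[
\frac{\Delta}{\rho^{3/2}}+\frac{m^{1/5}\Delta^{6/5}}{\rho^{8/5}}+\frac{m\Delta^2}{\rho}.
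\]
In particular, for any $m$ and any initial data with $R(0)>0$, every sufficiently large $K$ leads to synchronization. For $m=0$, the factor $R(0)^{-2}$ of \cite{HR} becomes $R(0)^{-3/2}$, and this exponent is optimal. Ryoo \cite{Ry} obtained a sufficient condition with the same exponent for the first order Winfree model.

One would like a coupling strength that depends on neither $R(0)$ nor $N$. The \emph{pathwise critical coupling strength} $K_{pc}$ of given frequencies and initial data is the infimum of the numbers $K_*$ such that the solution synchronizes for every $K>K_*$. For $m=0$, Conjecture 2.1 in \cite{HR} asserts that $K_{pc}\le CD(\Omega)$ for almost every $\Theta(0)$ and $\Omega$, with a universal constant $C$ (weak version) or with $C=1$ (strong version). Both versions are false.

\begin{theorem}\label{T3}
There is an absolute constant $C_1$ with the following property. Let $m\ge0$, $K_0\ge C_1\Delta(1+m\Delta)$, and let $N\ge C_1(K_0/\Delta)^2$ be odd. Then there is a nonempty open set of data $(\Omega,\Theta(0),\dot\Theta(0))$ with $D(\Omega)<\Delta$, each of which fails to synchronize for some $K\in[K_0/2,2K_0]$.
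\end{theorem}

Thus, for $m=0$ and large odd $N$, we have $K_{pc}\ge c\sqrt N D(\Omega)$ on an open set. The weak version becomes true, and extends to every inertia, once a set of small probability is discarded.

\begin{theorem}\label{T4}
For each $p>0$ there is a constant $C(p)$ with the following property. Fix $m\ge0$, $\Omega$ and $\dot\Theta(0)$ with $D(\Omega)\le\Delta$ and $V(0)\le\Delta^2$. Let the initial phases be independent and uniform on $[0,2\pi)$. With probability at least $1-C(p)N^{-p}$, the solution synchronizes for every
\[
K\ge C(p)\,\Delta(1+m\Delta)^3 .
\]
\end{theorem}

For such phases $R(0)^2$ is of order $1/N$, so the criteria of \cite{HR,CDHR} need $K$ to be at least of order $ND(\Omega)$.

If $K$ is fixed in advance, we can reduce the exceptional set to a null set, with no condition on the velocities.

\begin{theorem}\label{T5}
There is an absolute constant $C_2$ such that, if
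\[
K\ge C_2N^{3/4}(1+mK)^2D(\Omega),
\]
then the solution of \eqref{K} synchronizes for Lebesgue almost every $(\Theta(0),\dot\Theta(0))$.
\end{theorem}

For $m=0$ this lowers the order in $N$ of the bound $1.6ND(\Omega)$ of \cite{HR}. Some exceptional set is unavoidable for $N\ge4$, since two regular polygons rotating at different speeds keep $R\equiv0$. For three oscillators none is needed. This was shown for small $mK$ in \cite[Theorem 1.3]{HJK} and \cite[Theorem 1.2]{CDHR}, and we prove it for all $m$.

\begin{theorem}\label{T6}
There is an absolute constant $C_3$ such that, if $N=3$ and $K\ge C_3\Delta(1+m\Delta)$, then every solution of \eqref{K} synchronizes.
\end{theorem}

\begin{remark}
We do not optimize the constants. When $R(0)$ is of order one and the inertia is small, the explicit constants of \cite{HJK,HR,CDHR} are better than ours. We do not claim that the powers of $1+m\Delta$ and $1+mK$ in Theorems \ref{T4} and \ref{T5} are optimal. We also leave open whether the factor $N^{3/4}$ can be removed from Theorem \ref{T5}. Theorem \ref{T3} does not decide this, because its coupling strength depends on the data.
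\end{remark}

The proofs in \cite{HJK,HR,CDHR} trap a majority of the oscillators in an arc. We trap the energy instead.

\begin{lemma}\label{trap}
Under the assumptions of Theorem \ref{T1}, $E(t)>\rho^2/4$ for all $t\ge0$.
\end{lemma}

For identical oscillators $E$ is nondecreasing, and a sign condition on the initial energy was used by Choi, Ha and Morales \cite{CHM}. For nonidentical oscillators we restore monotonicity by two corrections. One is a periodic substitute for the work done by the natural frequencies, in the spirit of the Bakaev--Guzh technique for pendulum-like systems (see \cite{SP}). The other is a weighted form of the cross term used by Haraux and Jendoubi \cite{HJ} for damped gradient systems.

Lemma \ref{trap} and Theorem \ref{T1} are proved in Section 2, and the counterexamples are built in Section 3. In Section 4 we use Theorem \ref{T1} to confine nonsynchronizing solutions to a region where $R$ is small, and we show that few solutions stay there. Section 5 treats three oscillators. The letters $C,c$ denote positive absolute constants that may change from line to line.

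\section{Complete synchronization}

Let $\langle a,b\rangle=\frac1N\sum_ja_jb_j$, $\|a\|=\langle a,a\rangle^{1/2}$ and $|a|_\infty=\max_j|a_j|$. The mean phase solves $m\ddot{\bar\theta}+\dot{\bar\theta}=\omega$, so $\dot{\bar\theta}\to\omega$. We subtract $\bar\theta(t)-\bar\theta(0)$ from every phase and take $Kt$ as the new time. Then \eqref{K} becomes
\begin{equation}\label{N}
\mu\ddot\Theta+\dot\Theta=G:=\nu+F(\Theta),\qquad F_j=R\sin(\phi-\theta_j),
\end{equation}
where $\mu=mK$ and $\nu_j=(\omega_j-\omega)/K$. Put $d=\Delta/K$, $v=\dot\Theta$ and $u=\|v\|$. The vectors $\nu$ and $v$ have mean zero, $|\nu|_\infty\le d$, and
\[
E=R^2-\mu u^2,\qquad \delta=\max\{d^{2/3},\,d^{3/4}\mu^{1/8},\,\mu d^2\}.
\]
By \eqref{N}, $v$ and each of its derivatives are bounded on $[0,\infty)$. The field $F$ is the gradient of $R^2/2$ for $\langle\cdot,\cdot\rangle$, and its Jacobian matrix is
\begin{equation}\label{J}
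J=\tfrac1N\big(\cos(\theta_j-\theta_k)\big)_{j,k}-\operatorname{diag}\big(R\cos(\phi-\theta_j)\big).
\end{equation}
It follows that
\begin{gather}
\tfrac12\dot E=u^2-\langle\nu,v\rangle\ge u^2-du\ge-d^2/4,\label{dE}\\
\langle Jv,v\rangle\ge|\dot Z|^2-Ru^2.\label{Jv}
\end{gather}

Fix a smooth, odd, $\pi$-periodic function $g$ with $g(x)=x$ for $|x|\le\pi/3$. For $a\in\mathbb R^N$ with mean zero, define
\[
W_a=\frac1{N^2}\sum_{j,k}a_j\,g(\theta_j-\theta_k).
\]

\begin{lemma}\label{cor}
Whenever $R\ge4d$, we have
\[
|W_a|\le C|a|_\infty\frac{\|F\|}R,\qquad |\langle a,v\rangle-\dot W_a|\le C|a|_\infty\frac{u\|G\|}R .
\]
\end{lemma}

\begin{proof}
The first bound follows from $|g(x)|\le C|\sin x|$ and
$|\sin(\theta_j-\theta_k)|\le(|F_j|+|F_k|)/R$. Since $a$ has mean zero,
\begin{equation}\label{Wid}
\langle a,v\rangle-\dot W_a=\frac1{N^2}\sum_{j,k}a_j\big(1-g'(\theta_j-\theta_k)\big)(v_j-v_k).
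\end{equation}
Call $j$ stray if $|\sin(\phi-\theta_j)|>1/2$. Then $|G_j|\ge R/4$, so the proportion of stray indices is at most $16\|G\|^2/R^2$. If neither $j$ nor $k$ is stray, then $\theta_j-\theta_k$ is within $\pi/3$ of $\pi\mathbb Z$ and the summand in \eqref{Wid} vanishes. Since $N^{-2}\sum_{j,k}(v_j-v_k)^2=2u^2$, the Cauchy--Schwarz inequality gives the second bound.
\end{proof}

Let $\ve=1/C_0$ be small. The assumptions of Theorem \ref{T1} imply
\begin{equation}\label{small}
\rho\le1,\qquad d^2\le\ve\rho^3,\qquad d^3\sqrt\mu\le\ve\rho^4,\qquad \mu d^2\le\ve\rho .
\end{equation}
Let $W=\max\{-\rho^2/16,\min\{W_\nu,\rho^2/16\}\}$, and set
\[
\Phi=\frac{\mu\langle G,v\rangle}R,\qquad \kappa=\frac1{12(\mu+1/\rho)},\qquad L=\tfrac12E+W+\kappa\Phi .
\]

\begin{lemma}\label{lyap}
On any interval where $E\ge\rho^2/4$, the locally Lipschitz function $L$ satisfies
\[
\dot L\ge\frac{u^2}2+\frac{\kappa\|G\|^2}{4R}\qquad\text{almost everywhere.}
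\]
\end{lemma}

\begin{proof}
On such an interval $R\ge\rho/2$ and $\mu u^2\le R^2$. By \eqref{small}, we also have $R\ge4d$ and $d^2\le R^3$.

\noindent{\sc Step 1.} Using $\langle G,v\rangle=R\dot R+\langle\nu,v\rangle$ and \eqref{Jv}, we find
\begin{align*}
\dot\Phi&=\frac{\|G\|^2-\langle G,v\rangle}R+\frac{\mu(\langle Jv,v\rangle-\dot R^2)}R-\frac{\mu\langle\nu,v\rangle\dot R}{R^2}\\
&\ge\frac{3\|G\|^2}{4R}-\frac{u^2}R-\mu u^2-\frac{\mu du^2(\|G\|+d)}{R^3}.
\end{align*}
The last fraction is at most
\[
\frac{\|G\|^2}{4R}+\frac{\mu^2d^2u^4}{R^5}+\frac{\mu d^2u^2}{R^3}\le\frac{\|G\|^2}{4R}+2\mu u^2 .
\]
Since $\kappa(3\mu+2/\rho)\le1/4$, we obtain
\begin{equation}\label{s1}
\kappa\dot\Phi\ge\frac{\kappa\|G\|^2}{2R}-\frac{u^2}4 .
\end{equation}

\noindent{\sc Step 2.} We claim that, almost everywhere,
\begin{equation}\label{s2}
|\langle\nu,v\rangle-\dot W|\le\frac{u^2}4+\frac{\kappa\|G\|^2}{4R}.
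\end{equation}
Where $|W_\nu|<\rho^2/16$, Lemma \ref{cor} bounds the left side by $u^2/4+Cd^2\|G\|^2/R^2$. This suffices, because \eqref{small} gives $d^2\le24\ve\kappa\rho\le48\ve\kappa R$.

Where $|W_\nu|\ge\rho^2/16$, we have $\dot W=0$ almost everywhere, so the left side is at most $du$. Here Lemma \ref{cor} gives $\|F\|\ge cR\rho^2/d$, while $d\le2\ve R\rho^2/d$. Hence
\[
\frac{\kappa\|G\|^2}{4R}\ge\frac{c\kappa R\rho^4}{d^2}.
\]
If $\mu\rho\le1$, then $\kappa\ge\rho/24$ and the right side is at least $c\rho^6/d^2\ge cd^2/\ve^2\ge d^2\ge du-u^2/4$. If $\mu\rho\ge1$, then $\kappa\ge1/(24\mu)$ and the right side is at least $cdR/(\ve\sqrt\mu)\ge du$. This proves \eqref{s2}. The lemma follows from \eqref{dE}, \eqref{s1} and \eqref{s2}.
\end{proof}

The term $\kappa\Phi$ can be much larger than $\rho^2$. We therefore compare the values of $L$ at two suitably chosen times.

\begin{proof}[Proof of Lemma \ref{trap}]
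Suppose that $E$ first reaches $\rho^2/4$ at time $t_2$, and let $t_1$ be the last earlier time with $E=\rho^2$. At both times $\dot E\le0$. By \eqref{dE}, at both times $u\le d$, and hence $R\le\rho+d\sqrt\mu$.

Put $\tau=\rho^2/(4d^2)$. By \eqref{dE}, $E$ drops by at most $\rho^2/8$ in time $\tau$, so $t_2-t_1\ge6\tau$. By \eqref{small}, $(\rho+d\sqrt\mu)/\tau\le8\ve\rho^2$. Since $R\ge0$, the mean value theorem gives $s_1\in(t_1,t_1+\tau)$ and $s_2\in(t_2-\tau,t_2)$ with
\[
\dot R(s_1)\ge-8\ve\rho^2,\qquad \dot R(s_2)\le8\ve\rho^2 .
\]
We have $\kappa\mu\le1/12$ and
\[
|\kappa\Phi-\kappa\mu\dot R|\le\kappa\mu du/R\le\kappa\sqrt\mu\,d\le d\sqrt\rho/24\le\sqrt\ve\rho^2/24 .
\]
Thus $\kappa\Phi(s_2)-\kappa\Phi(s_1)\le2\sqrt\ve\rho^2$. Also $E(s_1)\ge7\rho^2/8$ and $E(s_2)\le3\rho^2/8$. Consequently
\[
L(s_2)-L(s_1)\le-\rho^2/4+\rho^2/8+2\sqrt\ve\rho^2<0,
\]
which contradicts Lemma \ref{lyap}.
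\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{trap}, $R\ge\rho/2$ for all time, and $L$ is bounded. Lemma \ref{lyap} gives $\int_0^\infty(u^2+\|G\|^2)\,dt<\infty$. Since $u^2$ is uniformly continuous, $u\to0$. By Lemma \ref{cor}, $\langle a,\Theta\rangle-W_a$ has an integrable derivative for every $a$ with mean zero. As $W_a$ is bounded, so are all the phase differences.
\end{proof}

\section{Failure of synchronization}

\begin{proof}[Proof of Theorem \ref{T2}]
We work with \eqref{N}. Decreasing $\Delta$ if necessary, we may assume $\delta\le1$, so that $d\le1$. We distinguish three cases. The large absolute constant $A$ is fixed in the second.

\smallskip
\noindent{\sc Case 1:} $\mu\ge d^{-10/7}$. Here $\delta=\mu d^2$, and we use a running pendulum. Take two oscillators $\pm\psi$ with frequencies $\pm\alpha$, where $\alpha=d/2$. Let the others have frequency zero and rest at $0$ or $\pi$. Then $Z=r+q\cos\psi$ with $q=2/N$ and a constant $r$, and \eqref{N} reduces to
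\[
\mu\ddot\psi+\dot\psi=\alpha-(r+q\cos\psi)\sin\psi .
\]
Start from $\psi=0$, $\dot\psi=\alpha$. The function $\frac\mu2\dot\psi^2-r\cos\psi-\frac q2\cos^2\psi$ has derivative $\dot\psi(\alpha-\dot\psi)$, so it does not decrease while $\alpha/2\le\dot\psi\le\alpha$. Hence $\dot\psi$ never falls to $\alpha/2$ if $\frac38\mu\alpha^2>2|r|+q/2$. Let $N\to\infty$ and distribute the resting oscillators so that $r\to\delta/32$. The last inequality then holds for large $N$, and $E(0)=(r+q)^2-q\mu\alpha^2\to\delta^2/1024$.

\smallskip
In the other two cases we take $N=4$, with phases $\pm(X-Y)$, $\pm(\pi+X+Y)$ and frequencies $\pm(\alpha+\beta)$, $\pm(\alpha-\beta)$. Then $Z=\sin X\sin Y$, $u^2=\dot X^2+\dot Y^2$, and \eqref{N} reduces to
\begin{equation}\label{XY}
\begin{aligned}
\mu\ddot X+\dot X&=\alpha+\sin X\cos X\sin^2Y,\\
\mu\ddot Y+\dot Y&=-\beta+\sin Y\cos Y\sin^2X .
\end{aligned}
\end{equation}

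\noindent{\sc Case 2:} $Ad^{-2/3}\le\mu\le d^{-10/7}$. Here $\delta^2=d^{3/2}\mu^{1/4}$. Set
\[
\alpha=d/2,\quad\beta=0,\quad\gamma=\mu^{-1/2},\quad h=3\alpha^{1/3},\quad w=20h^2,\quad\ell=\tfrac1{10}(\alpha/\gamma)^{1/2}.
\]
Then $\gamma\le h$ and $cA^{1/4}h\le\ell\le d^{1/7}/10$. In particular $8\ell^3\le\alpha^{1/3}$.

We first construct an auxiliary solution in reversed time. The functions $x(s)=-X(-s/\gamma)$ and $y(s)=Y(-s/\gamma)$ satisfy
\begin{gather*}
x''=\gamma x'-\alpha+\sin x\cos x\sin^2y,\qquad y''=\gamma y'+\sin y\cos y\sin^2x,\\
E=\sin^2x\sin^2y-x'^2-y'^2,\qquad \tfrac12E'=\alpha x'-\gamma(x'^2+y'^2).
\end{gather*}
Prescribe $x=y=h$ and $x'=y'=w$ at $s=0$. On $[-2h/w,0]$, as long as $x',y'$ are within $w/3$ of $w$, we have $|x|,|y|\le2h$ and $|x''|,|y''|\le2\gamma w+9h^3$. The velocities then change by at most $5h^2<w/3$. So $y'\ge2w/3$ on this whole interval, and $y(-2h/w)<0$.

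For $s\ge0$, let $a=2x-y$, $b=2y-x$ and $H=\frac14\sin2x\sin2y$. Then
\[
a''=\gamma a'-2\alpha+H(2\tan y-\tan x),\qquad b''=\gamma b'+\alpha+H(2\tan x-\tan y).
\]
While $a',b'\ge0$ and $x\le\ell$, we have $a,b\ge h$ and $x,y\in[h,2\ell]$. Thus $H\ge h^2/2$, and both brackets are at least $h-8\ell^3\ge2\alpha^{1/3}$. This gives $a'',b''>0$. Therefore $a',b'\ge w$, and so $x',y'\ge w$ and $y'\le2x'$, until $x$ reaches $\ell$ at some time $S$.

On $[0,S]$, as long as $E\ge-2w^2$, we have $x'^2\le4\ell^4+2w^2\le9\ell^4$ for large $A$. Then $E'\ge2x'(\alpha-5\gamma x')\ge\alpha x'$. Since $E>-2w^2$ at $s=0$, it follows for large $A$ that
\[
E(S)\ge\alpha(\ell-h)-2w^2\ge\alpha\ell/2\ge c\delta^2 .
\]

Now return to forward time, with the state at $s=S$ as initial state. Then $Y$ decreases from a value in $(0,\pi/2)$ to a negative value. Multiply $\dot Y(0)$ by $\lambda\in[0,1]$, which can only increase $E(0)$. Let $\Lambda_+$ be the set of $\lambda$ for which $\dot Y$ becomes positive before $Y$ leaves $(0,\pi/2)$. Let $\Lambda_-$ be the set for which $Y$ becomes negative without having reached $\pi/2$. These sets are relatively open, $0\in\Lambda_+$ and $1\in\Lambda_-$. They are disjoint, since by \eqref{XY} a positive $\dot Y$ stays positive while $0<Y<\pi/2$.

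Choose $\lambda$ in neither set. By uniqueness $Y$ and $\dot Y$ cannot vanish together, so $0<Y\le Y(0)$ for all time. If $\dot X,\dot Y$ tended to zero, so would $\ddot X,\ddot Y$, because the third derivatives are bounded. The first equation in \eqref{XY} would then keep $|\sin X|$ and $\sin Y$ away from zero, contradicting the second.

\smallskip
\noindent{\sc Case 3:} $\mu\le Ad^{-2/3}$. Here $\delta\le Ad^{2/3}$. Let $c_1=1/2500$, and fix $\eta>0$ with $(5+16A)\eta^2\le c_1/2$. Set
\[
\ell=\eta d^{1/3},\quad \alpha=\ell^3,\quad\beta=\tfrac14c_1\eta\ell^3,\quad P(X)=\ell^2+\sin^2(X+4\ell),\quad B=\eta\ell^3/P .
\]
One checks that $|P'|\le P/\ell$, $|B''|\le4B/\ell^2$ and $|\sin X|\le5\sqrt P$. Moreover,
\begin{equation}\label{P}
\tfrac12\sin^2X+\ell^3P'/P\ge c_1P .
\end{equation}
Indeed, if $|\sin X|\ge2\ell$, the left side is at least $\frac14\sin^2X\ge P/40$. Otherwise $|X|\le3\ell$ modulo $\pi$, so $P'\ge\ell$ and $P\le50\ell^2$.

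Start at rest with $X(0)=\ell$ and $0\le Y(0)\le B(\ell)$. While $0\le Y\le B(X)$, we have
\begin{equation}\label{drift}
|\mu\ddot X+\dot X-\ell^3|\le5\eta^2\ell^3,
\end{equation}
and hence $0\le\dot X\le2\ell^3$. At $Y=0$ we have $\mu\ddot Y+\dot Y<0$. At $Y=B(X)$, by \eqref{P} and \eqref{drift}, the function $z=Y-B(X)$ satisfies
\[
\mu\ddot z+\dot z\ge B\,(c_1P-5\eta^2\ell^2-16\mu\ell^4)-\beta\ge\tfrac12c_1BP-\beta>0 .
\]
By Lemma \ref{shoot} in the appendix, some value of $Y(0)$ gives $0<Y<B(X)$ for all time. By \eqref{drift}, this solution has $\liminf\dot X>0$.

It remains to bound $Y(0)$ from below. For $t\le\ell^{-2}$ we have $\ell\le X\le3\ell$. If $Y(0)<\beta/(18\ell^2)$, then on this interval $Y$ decreases and $\mu\ddot Y+\dot Y\le-\beta/2$. This gives $Y(\ell^{-2})\le Y(0)-\frac\beta2(\ell^{-2}-\mu)<0$, which is impossible. Hence $Y(0)\ge c\ell$, and $E(0)\ge c\ell^4\ge c\delta^2$.
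\end{proof}

The idea behind Theorem \ref{T3} is that two almost antipodal clusters have only one unstable direction. A single parameter, the coupling strength, is therefore enough to hold them in balance. Their mean field is then too weak to capture one further oscillator.

\begin{proof}[Proof of Theorem \ref{T3}]
Take $K_0t$ as the time. The inertia becomes $\mu=mK_0$, the coupling becomes $k=K/K_0\in[1/2,2]$, and the frequencies become $\nu_j=\omega_j/K_0$. Let $\ve=\Delta/(14K_0)$, and let $\eta$ be a small absolute constant. If $C_1$ is large, then $\ve$, $\mu\ve^2$ and $1/(N\ve^2)$ are at most $\eta$.

Write $N=2n+1$. The reference data have zero velocities and
\[
(\nu_j,\theta_j(0))=\begin{cases}(\ve,\ \pi/2-\ve),&j\le n,\\ (-\ve,\ -\pi/2+\ve),&n<j\le2n,\\ (12\ve,\ 0),&j=N.\end{cases}
\]
We consider data in a sufficiently small neighborhood of these; they satisfy $D(\Omega)<\Delta$. Let $a$ and $b$ be the mean phases of the first and second clusters, and put $x=(\pi-a+b)/2$. For the reference data, $x(0)=\ve$.

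Suppose that $\ve/4\le x\le4\ve$ and that both clusters have diameter at most $\eta\ve^2$. Averaging the equations over each cluster, we get
\begin{equation}\label{x}
\mu\ddot x+\dot x=\frac{kn}N\sin2x-\ve+O(\eta\ve)=kx-\ve+O(\eta\ve).
\end{equation}
Also $R=x+O(\eta\ve)$. If $i,j$ lie in the same cluster, then $y=\theta_i-\theta_j$ satisfies $\mu\ddot y+\dot y+qy=\nu_i-\nu_j$, where
\[
q=k\,\frac{\sin(y/2)}{y/2}\cdot\frac1N\sum_l\cos\Big(\theta_l-\frac{\theta_i+\theta_j}2\Big)=kx^2+O(\eta\ve^2).
\]
Thus $q\ge\ve^2/40$ and $4\mu q\le1$. For $\mu>0$, put $z=y+2\mu\dot y$. Then
\[
2\mu\dot y=z-y,\qquad 2\mu\dot z=(1-4\mu q)y-z+4\mu(\nu_i-\nu_j).
\]
If $|\nu_i-\nu_j|\le\eta\ve^4/80$, this system leaves the square $|y|,|z|\le\eta\ve^2/2$ forward invariant. For $\mu=0$ the interval $|y|\le\eta\ve^2/2$ is forward invariant. Hence the bound on the diameters, and with it \eqref{x}, holds for as long as $x\in[\ve/4,4\ve]$.

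For every $k\in[1/2,2]$, the right side of \eqref{x} is negative at $x=\ve/4$ and positive at $x=4\ve$. For the reference data, \eqref{x} shows that $x$ increases to $4\ve$ if $k=2$ and decreases to $\ve/4$ if $k=1/2$. By Lemma \ref{shoot}, the same two exits occur for all nearby data, and for each such datum some $k\in[1/2,2]$ keeps $x$ in $(\ve/4,4\ve)$ forever. For this $k$,
\[
\mu\ddot\theta_N+\dot\theta_N\ge\nu_N-kR\ge3\ve\qquad\text{for all }t\ge0 .
\]
The mean of the frequencies is less than $\ve$, so frequency synchronization fails.
\end{proof}

\section{Synchronization from generic data}

We begin with a consequence of Theorem \ref{T1}. Put $\delta_1=d^{2/3}+d\sqrt\mu$.

\begin{lemma}\label{inc}
Assume $d\le1$ and $\mu d^2\le1$. Let $r=C\delta_1(1+\mu)^{1/4}$ with $C$ sufficiently large. A solution of \eqref{N} that does not synchronize satisfies $R\le r$ for all large $t$. If moreover $u(0)\le d$ or $\mu=0$, then $R+\sqrt{1+\mu}\,u\le r$ for all $t\ge0$.
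\end{lemma}

\begin{proof}
We have $\delta\le\delta_1$. Applying Theorem \ref{T1} at each time gives $E\le C_0^2\delta_1^2$. For $\mu=0$ this suffices, as $u\le d+R$. For $\mu>0$, \eqref{dE} gives
\[
\mu\dot E\ge\mu u^2-\mu d^2=R^2-E-\mu d^2 .
\]
So $E\ge-2\mu d^2$ from some time $t_0$ on, and we can take $t_0=0$ if $u(0)\le d$. For $t\ge t_0$, integration yields
\[
\int_t^{t+\sqrt\mu}R^2\,ds\le C\delta_1^2(\mu+\sqrt\mu).
\]
Also $\sqrt\mu|\dot Z|\le\sqrt\mu\,u\le R+2\delta_1$, so $R+2\delta_1$ varies by at most a factor $e$ on this interval. Hence $R$ and $\sqrt\mu\,u$ are at most $C\delta_1(1+\mu)^{1/4}$ for $t\ge t_0$. Finally, if $u(0)\le d$, then \eqref{N} gives $u\le d+\sup R$.
\end{proof}

The next lemma shows that two slow solutions with small $R$ separate slowly, provided one of them stays away from antipodal configurations. Let $Z_2=\frac1N\sum_je^{2\ii\theta_j}$. In the time $s=t/\sqrt{1+\mu}$, system \eqref{N} reads $\cL\Theta=\nu+F(\Theta)$, where
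\[
\cL=a\frac{d^2}{ds^2}+b\frac d{ds},\qquad a=\frac\mu{1+\mu},\quad b=\frac1{\sqrt{1+\mu}} .
\]
Note that $a,b\le1\le a+b$.

\begin{lemma}\label{comp}
Let $0<\alpha\le1/10$ and $|\nu|_\infty\le\eta\le c\alpha^3$, with $c$ sufficiently small. Suppose that each of two smooth curves $\Theta,\tilde\Theta$ satisfies
\[
|\cL\Theta-\nu-F(\Theta)|_\infty\le\xi,\qquad R\le\eta,\qquad\|\Theta'\|\le\eta\qquad\text{on }[0,T].
\]
Suppose also that $a\Theta'(0)=a\tilde\Theta'(0)$ and that $|Z_2(\Theta)|\le1/2$ on $[0,T]$. Put $X=\Theta-\tilde\Theta$, $\zeta=Z(\Theta)-Z(\tilde\Theta)$ and $\chi=\xi+\eta e^{-\alpha T}$. Then
\[
|\zeta(0)|\le C\Big(\frac\eta\alpha|X(0)|_\infty+\chi\Big),\qquad |X(T)|_\infty\le Ce^{\alpha T}\Big(|X(0)|_\infty+\frac\chi{\alpha^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the maxima on $[0,T]$ of $e^{-\alpha s}|\zeta|$ and $e^{-\alpha s}(|X|_\infty+|X'|_\infty)$. Since $F_j=\operatorname{Im}(Ze^{-\ii\theta_j})$, we have $|\cL X|_\infty\le(P+\eta Q+2\xi)e^{\alpha s}$. We integrate this, using $aX'(0)=0$ and $a\alpha+b\ge\alpha$, and get
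\begin{equation}\label{Q}
Q\le|X(0)|_\infty+2\alpha^{-2}(P+\eta Q+2\xi).
\end{equation}
With $f=\cL\Theta-\nu-F(\Theta)$, a direct computation gives
\[
\cL Z=\tfrac12(Z-\bar ZZ_2)+\frac1N\sum_je^{\ii\theta_j}\big(\ii\nu_j+\ii f_j-a\theta_j'^2\big).
\]
Subtract the same identity for $\tilde\Theta$. The result is $\cL\zeta=\frac12(\zeta-\bar\zeta Z_2(\Theta))+h$, where $|h|\le3\eta Qe^{\alpha s}+2\xi$. Wherever $\zeta\ne0$, it follows that
\begin{equation}\label{kato}
\cL|\zeta|\ge\operatorname{Re}(\bar\zeta\,\cL\zeta)/|\zeta|\ge\tfrac14|\zeta|-|h| .
\end{equation}

The weight $w=e^{\alpha s}+2e^{-\alpha s}$ satisfies $\cL w\le w/8$ and $w'(0)=-\alpha$. Let $M$ be the maximum of $|\zeta|/w$, so that $P\le3M$. We may assume $M>0$. If the maximum is attained at $T$, then $M\le2\eta e^{-\alpha T}$. If it is attained at an interior point, or at $0$ when $a=0$, then $\cL|\zeta|\le M\cL w$ there, and \eqref{kato} gives $M\le24\eta Q+16\xi$. If it is attained at $0$ and $a>0$, then $\alpha M\le|\zeta'(0)|\le\eta Q$, because the initial velocities agree. In every case
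\[
P\le C(\eta Q/\alpha+\chi).
\]
Since $\eta\le c\alpha^3$, substitution into \eqref{Q} gives $Q\le C(|X(0)|_\infty+\alpha^{-2}\chi)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume that $N$ is large in terms of $p$. Set
\[
\alpha=\frac1{80(p+3)},\qquad\eta=c\alpha^3,\qquad T=10(p+3)\log N,\qquad\tau=N^{-p-3},
\]
with $c$ small. Then $e^{\alpha T}=N^{1/8}$ and $e^{-T/10}=\tau$. Let $K_*=C(p)\Delta(1+m\Delta)^3$.

For $K\ge K_*$, put $\ve=\Delta(1+m\Delta)^3/K$. Then $d\le\ve$ and $\mu^3d^4\le\ve$, so $d^4(1+\mu)^3\le8\ve$. Hence Lemma \ref{inc} applies from time zero, with
\begin{equation}\label{r}
r\le C\ve^{1/6}\le\eta/2
\end{equation}
if $C(p)$ is large.

\noindent{\sc Step 1.} Fix $K_1\ge K_*$, and define $\nu$, $s$ and $\cL$ using $K_1$. Call $\Theta(0)$ bad if the solution fails to synchronize for some $K\in[K_1,(1+\tau)K_1]$. By \eqref{r}, this solution satisfies
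\[
|\cL\Theta-\nu-F(\Theta)|_\infty\le\tau,\qquad R\le\eta,\qquad\|\Theta'\|\le\eta\qquad\text{for all }s\ge0 .
\]

Let $\Theta^f$ solve $\cL\Theta^f=\nu$ with the same initial data. Its speed is at most $d\sqrt{1+\mu}\le\eta$. At each time its components are independent and uniform modulo $2\pi$. Let $\mathcal G$ be the event that $|Z(\Theta^f)|$ and $|Z_2(\Theta^f)|$ are at most $N^{-1/4}$ on $[0,T]$. Both functions are $1$-Lipschitz in $s$. Hoeffding's inequality on a grid of mesh $N^{-1/4}/2$ therefore gives
\[
\mathbb P(\mathcal G^c)\le CTN^{1/4}e^{-c\sqrt N}.
\]

We claim that, for bad data in $\mathcal G$, the nonsynchronizing solution has $|Z_2|<1/2$ on $[0,T]$. Otherwise, let $T'\le T$ be the first time with $|Z_2|=1/2$. Apply Lemma \ref{comp} on $[0,T']$ with $\tilde\Theta=\Theta^f$ and $\xi=N^{-1/4}$. It gives
\[
|\Theta(T')-\Theta^f(T')|_\infty\le C\alpha^{-2}(N^{-1/8}+\eta)\le1/8 .
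\]
Then $|Z_2(\Theta(T'))|\le N^{-1/4}+1/4<1/2$, a contradiction.

\noindent{\sc Step 2.} Let $\Theta_0,\tilde\Theta_0\in\mathbb R^N$ represent two bad points of $\mathcal G$. Apply Lemma \ref{comp} to their nonsynchronizing solutions, now with $1/10$ in place of $\alpha$ and with $\xi=\tau$. We get
\begin{equation}\label{thin}
|Z(\Theta_0)-Z(\tilde\Theta_0)|\le\tfrac1{20}|\Theta_0-\tilde\Theta_0|_\infty+C\tau .
\end{equation}
By Lemma \ref{pack} in the appendix, the bad points of $\mathcal G$ have probability at most $CN^2\tau^2$.

\noindent{\sc Step 3.} If synchronization fails for some $K\ge\tau^{-6}K_*$, then $R(0)\le C\tau$ by \eqref{r}. The set $\{R\le C\tau,\ |Z_2|\le1/2\}$ also satisfies \eqref{thin}, so this event has probability at most $CN^2\tau^2+Ce^{-cN}$. The remaining range $[K_*,\tau^{-6}K_*]$ is covered by $C\tau^{-1}\log(1/\tau)$ intervals $[K_1,(1+\tau)K_1]$. The total probability of failure is thus at most
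\[
C\tau^{-1}\log(1/\tau)\big(N^2\tau^2+TN^{1/4}e^{-c\sqrt N}\big)\le C(p)N^{-p}.\qedhere
\]
\end{proof}

For $m=0$, Ha and Ryoo \cite{HR} used the fact that the flow expands volume where $R^2<1/N$. For $m>0$ the flow contracts volume everywhere in phase space. We therefore fix the initial velocity and follow the volume of the phases alone. The trace estimate below is the one used for geodesic flows by Ballmann and Wojtkowski \cite{BW}.

\begin{proof}[Proof of Theorem \ref{T5}]
Choose $\Delta$ so that $d=C_2^{-1}N^{-3/4}(1+\mu)^{-2}$. Then $\delta_1\le2d^{2/3}$, and for large $C_2$ the number $r$ in Lemma \ref{inc} is at most
\[
r_0=\frac1{32\sqrt N(1+\mu)}.
\]
So every nonsynchronizing solution satisfies $R\le r_0$ from some integer time on. The flow maps are diffeomorphisms. By Fubini's theorem, it suffices to fix the initial velocity and prove that the closed set
\[
\mathcal B=\{\Theta(0)\in\mathbb T^N:\ R(t)\le r_0\text{ for all }t\ge0\}
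\]
is null. We shall show that $\Theta(0)\mapsto\Theta(t)\in\mathbb T^N$ is injective on $\mathcal B$ and that its Jacobian tends to infinity uniformly on $\mathcal B$. As the torus has finite volume, this will finish the proof. For $\mu=0$ both facts are immediate, since $\tr J=1-NR^2\ge1/2$. Let $\mu>0$.

\noindent{\sc Step 1.} Let $\Theta,\tilde\Theta$ be any lifts of two distinct solutions starting in $\mathcal B$. Put $X=\Theta-\tilde\Theta$. At a fixed time, $z(\sigma)=Z(\tilde\Theta+\sigma X)$ satisfies $|z''|\le\|X\|^2$. So $z'(0)$ and $z'(1)$ are within $\|X\|^2/2$ of $z(1)-z(0)$, and
\[
\langle F(\Theta)-F(\tilde\Theta),X\rangle=\operatorname{Re}(\bar zz')\big|_0^1\ge|z(1)-z(0)|^2-r_0\|X\|^2 .
\]
Let $Y=X+2\mu\dot X$. Since $4\mu r_0<1$, we get
\[
2\mu\tfrac d{dt}\langle X,Y\rangle+2\langle X,Y\rangle=\|Y\|^2+\|X\|^2+4\mu\langle F(\Theta)-F(\tilde\Theta),X\rangle\ge0 .
\]
Initially $\langle X,Y\rangle=\|X\|^2>0$. Hence $X$ never vanishes, which proves injectivity.

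\noindent{\sc Step 2.} Let $A=\partial\Theta(t)/\partial\Theta(0)$ and $B=A+2\mu\dot A$. By \eqref{J}, $Q=I+4\mu J$ is positive definite. We have $A(0)=B(0)=I$ and
\[
2\mu\dot A=B-A,\qquad2\mu\dot B=QA-B .
\]
The matrix $S=A^TB$ solves $2\mu\dot S+2S=B^TB+A^TQA$, so it is symmetric and positive definite. Hence $A$ is invertible, and $U=BA^{-1}$ is symmetric and positive definite too. It solves $2\mu\dot U=Q-U^2$, so it is bounded uniformly in $t$ and on $\mathcal B$. Furthermore,
\[
2\mu\tfrac d{dt}\log\det S=\tr(U+U^{-1}Q-2I)\ge2\tr(Q^{1/2}-I).
\]
The difference of the two sides is the squared Hilbert--Schmidt norm of $U^{1/2}-Q^{1/2}U^{-1/2}$. Since $\det S=(\det A)^2\det U$, it remains to find a positive lower bound for $\sum_kf(\lambda_k)$. Here $\lambda_1\ge\dots\ge\lambda_N$ are the eigenvalues of $J$, and $f(\lambda)=(\sqrt{1+4\mu\lambda}-1)/(2\mu)$.

The function $f$ is increasing, $|f(\lambda)|\le2|\lambda|$, and $f(\lambda)\ge\lambda-4\mu\lambda^2$. The first matrix in \eqref{J} is positive semidefinite, with trace one and rank at most two. The second has norm at most $r_0$. Therefore $\lambda_1\ge1/4$, $\lambda_2\ge-r_0$, $\lambda_1+\lambda_2\le1+2r_0$, and $|\lambda_k|\le r_0$ for $k\ge3$. Together with $\tr J\ge1-Nr_0^2$, this gives
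\[
\sum_kf(\lambda_k)\ge f(1/4)-4r_0-(1+4\mu)Nr_0^2\ge\frac1{1+\mu}\Big(\frac14-\frac18-\frac1{256}\Big)>0.\qedhere
\]
\end{proof}

\section{Unconditional frequency synchronization}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $N=3$. At a zero of $F$, either all phase differences lie in $\pi\mathbb Z$ or the phases form an equilateral triangle. In both cases all differences lie in $\frac\pi3\mathbb Z$. By compactness, $\|F\|\ge c$ whenever some difference is at distance at least $\pi/9$ from $\frac\pi3\mathbb Z$. For small $d$ the same holds for $G$.

Define $W_a$ with $g(3x)/3$ in place of $g(x)$. Then \eqref{Wid} gives
\[
|\langle a,v\rangle-\dot W_a|\le C|a|_\infty u\|G\|
\]
at every point, with no condition on $R$. By \eqref{N} and \eqref{Jv},
\[
\tfrac d{dt}\,\mu\langle G,v\rangle\ge\tfrac12\|G\|^2-(1+\mu)u^2 .
\]
Hence the bounded function $L=\frac12E+W_\nu+\frac{\mu}{2(1+\mu)}\langle G,v\rangle$ satisfies
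\[
\dot L\ge\frac{u^2}2+\frac{\|G\|^2}{4(1+\mu)}-Cdu\|G\|\ge\frac{u^2}4+\frac{\|G\|^2}{8(1+\mu)},
\]
provided $d^2(1+\mu)$ is small. This is the case if $C_3$ is large. We conclude as in the proof of Theorem \ref{T1}.
\end{proof}

\section{Appendix}

We prove here the two elementary lemmas used above. The first is a form of Wa\.zewski's shooting principle.

\begin{lemma}\label{shoot}
Let $w_\pm(t;\lambda)$ be smooth in $t\ge0$ and continuous in $(t,\lambda)$, with $w_++w_-<0$ and $w_\pm(0;\lambda)\le0$. Let $\Lambda_\pm$ be the set of parameters for which $w_\pm$ is the first of the two functions to vanish. Assume that $\mu\ddot w_\pm+\dot w_\pm>0$ at this first zero, and that $\mu\dot w_\pm=0$ there if it occurs at $t=0$. Then $\Lambda_+$ and $\Lambda_-$ are open and disjoint. Hence any connected set of parameters that meets both contains one for which $w_+,w_-<0$ for all $t$.
\end{lemma}

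\begin{proof}
The two functions cannot vanish together. Suppose that $w_+$ vanishes first, at $t_*$. By the assumptions, either $\dot w_+(t_*)>0$, or $\dot w_+(t_*)=0$ and $\ddot w_+(t_*)>0$. So for some $t'>t_*$ we have $w_+(t')>0$ and $w_-<0$ on $[0,t']$. These conditions persist for nearby parameters. The case of $w_-$ is the same.
\end{proof}

\begin{lemma}\label{pack}
Let $N$ be sufficiently large and $\tau>0$. Suppose that $|Z_2|\le1/2$ on $\mathcal S\subset\mathbb T^N$, and that
\[
|Z(\Theta)-Z(\tilde\Theta)|\le\tfrac1{20}|\Theta-\tilde\Theta|_\infty+\tau
\]
for all lifts $\Theta,\tilde\Theta$ of points of $\mathcal S$. Then the closure of $\mathcal S$ has normalized measure at most $CN^2\tau^2$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal S$ is closed. For $w\in\mathbb C$ with $|w|\le1/(2N)$, define $\Psi_w(\Theta)_j=\theta_j+\operatorname{Im}(we^{-\ii\theta_j})$. This is a diffeomorphism of $\mathbb T^N$ with Jacobian at least $(1-|w|)^N\ge1/2$.

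Suppose that $\Psi_w(\Theta)=\Psi_{\tilde w}(\tilde\Theta)$ for lifts of two points of $\mathcal S$, and put $h=w-\tilde w$. Then $|\Theta-\tilde\Theta|_\infty\le2|h|$ and $\tilde\theta_j-\theta_j=\operatorname{Im}(he^{-\ii\theta_j})+O(|h|/N)$. Consequently
\[
Z(\tilde\Theta)-Z(\Theta)=\tfrac12\big(h-\bar hZ_2(\Theta)\big)+O(|h|/N).
\]
This has modulus at least $|h|/5$, so the hypothesis forces $|h|\le10\tau$. The disc $|w|\le1/(2N)$ contains at least $c(N\tau)^{-2}$ points at mutual distances greater than $10\tau$. The corresponding sets $\Psi_w(\mathcal S)$ are disjoint, and each has at least half the measure of $\mathcal S$.
\end{proof}

\end{document}
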